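\documentclass[10pt,conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\wt}{wt}
\begin{document}

\title{Deterministic Approximation of the Permanent for Sparse Expanders: Hierarchy of Loop Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perfect matchings of a bipartite graph can be counted to small relative error by a randomized
algorithm. The known efficient deterministic algorithms miss by a factor that grows almost
exponentially with the number of vertices, even on expanders of bounded degree. We obtain
inverse-polynomial relative error, deterministically and in quasi-polynomial time, for all regular
bipartite expanders of fixed degree $d\geq3$ and girth at least a constant times $(\log\log n)^2$.
The spectral gap may be as small as $1/\mathrm{polylog}(n)$. The algorithm starts from the Bethe
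approximation and corrects it by a convergent hierarchy of loop terms.
\end{abstract}

Our argument has four steps. In Section \ref{sec:walk} we write the matrix in its Bethe gauge and
attach to every perfect matching a random walk along alternating paths. Expansion makes this walk
mix, while large girth makes it unlikely to close a loop. In Section \ref{sec:exch} we sum over
alternating paths in two directions. This expresses the ratio of two neighboring minors of the
permanent as an explicit leading term plus a small loop correction. The correction involves further
ratios of minors, and in Section \ref{sec:hier} we show that the resulting hierarchy contracts. In
Section \ref{sec:int} we recover the permanent itself by deforming the matrix into a constant one.
Section \ref{sec:rel} compares the result with the Bethe approximation and with earlier algorithms.

We begin by fixing the problem. The rows and columns of an $n\times n$ matrix are viewed as the
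vertices of $K_{n,n}$, and its nonzero entries form the \emph{support} graph. Let $J$ be the
all-ones matrix and $\|\cdot\|$ the operator norm. To a doubly stochastic matrix $P=(p_{ab})$ we
associate the matrix $A=A(P)$ with entries
\begin{equation}
A_{ab}=p_{ab}(1-p_{ab}). \label{gauge}
\end{equation}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $\Lambda$ be an integer with
$(C\log\Lambda)^3\leq\log n\leq\Lambda$. Let $P$ be a rational doubly stochastic matrix such that
\begin{equation}
\max_{a,b}p_{ab}\leq 1/3,\qquad \|P-J/n\|\leq 1-1/\Lambda . \label{gap}
\end{equation}
Suppose that its support has maximum degree at most $\Lambda$ and girth greater than
$C\log^2\Lambda$. Then a deterministic algorithm computes $\per A(P)$ with relative error at most
$e^{-\Lambda}$, in time $\exp(\Lambda^C)$ times a polynomial in the input length.
\end{theorem}

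If $G$ is the biadjacency matrix of a $d$-regular bipartite graph and $P=G/d$, then
$A(P)=(d-1)d^{-2}G$. Taking $\Lambda=\lceil(\log n)^{t+1}\rceil$, and treating bounded $n$ by
enumeration, gives the case of main interest.

\begin{theorem}\label{reg}
Fix $d\geq3$ and $t\geq1$. There is a constant $C_t$ such that the following holds for all
$d$-regular bipartite graphs on $2n$ vertices with second eigenvalue at most $d(1-(\log n)^{-t})$
and girth at least $C_t(\log\log n)^2$. The number of perfect matchings can be computed
deterministically, with relative error $n^{-t}$, in time $\exp((\log n)^{O(t)})$.
\end{theorem}

This applies, for example, to the bipartite Ramanujan graphs of \cite{LPS}. No randomness is assumed
of the graph, and the degree need not be large.

Below, all implied constants are absolute and $C$ is chosen last. We may therefore take $\Lambda$ to
be large. We have $n\leq e^\Lambda$, and every quantity of the form $\exp(O(\log^3\Lambda))$ that
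occurs is smaller than $\sqrt n$.

\section{Bethe Gauge and the Alternating Walk}
\label{sec:walk}

Put
\[
\begin{gathered}
\ell=\Lambda^3,\qquad \tau=e^{-\Lambda^{3/2}},\\
\rho=2\lceil64\log_2\Lambda\rceil,\qquad g=\lceil C_0\log^2\Lambda\rceil ,
\end{gathered}
\]
where the constant $C_0$ is fixed in Lemma \ref{closure}. In particular $g>2\rho+4$. Until Section
\ref{sec:int}, $P$ is a doubly stochastic matrix that obeys (\ref{gap}) and is of one of two types.

\emph{Sparse type.} The support $H$ has maximum degree at most $\Lambda^{21}$ and girth greater
than $g$. We set $u=\Lambda^{28}$ and $\theta=2^{-\rho/2}\leq\Lambda^{-64}$. Paths, distances and
neighbors then refer to $H$.

\emph{Flat type.} All entries are positive and at most $\Lambda^{-20}$. We set $u=\Lambda^6$ and
$\theta=2\Lambda^{-20}$.

In either case the small parameter of the expansion is
\begin{equation}
\eta=\ell^2u\theta+\ell/\sqrt n,\qquad\text{and}\qquad u\eta=O(\Lambda^{-2}). \label{eta}
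\end{equation}

A vertex set is \emph{balanced} if it has equally many rows and columns. For a balanced set $U$,
let $Z(U)$ be the permanent of $A$ with the rows and columns in $U$ deleted. Thus $Z(U)$ is the sum
of $\wt(\sigma)=\prod_{ab\in\sigma}A_{ab}$ over the perfect matchings $\sigma$ of $K_{n,n}-U$.
Birkhoff's theorem gives $Z(\emptyset)>0$.

Now let $U$ have one more row than columns, with $|U|\leq u$. A \emph{hole} is a column $b\notin U$,
and we write
\[
c_b=\sum_{a\notin U}p_{ab}.
\]
In the sparse case, a hole $b$ is \emph{good} for $U$ if it has at most one neighbor in $U$, and
every path from $b$ to $U$ of length between $2$ and $\rho$ has an interior vertex in $U$. In the
flat case every hole is good. A good hole has $2/3\leq c_b\leq1$.

Let $\Omega_b$ be the set of perfect matchings of $K_{n,n}-U-b$ of positive weight, and fix
$\sigma\in\Omega_b$. The columns covered by $\sigma$ are called \emph{real}, and those in $U+b$ are
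called \emph{virtual}. Complete $\sigma$ by pairing the rows and columns of $U+b$ in increasing
order, and let $\sigma(x)$ be the row paired with the column $x$. For columns $x,y$ define
\[
Q(x,y)=p_{\sigma(y)x},\qquad q(x)=Q(x,x).
\]
The matrix $Q$ is doubly stochastic, and $\|Q-J/n\|\leq1-1/\Lambda$. Removing its diagonal gives the
Markov kernel
\[
K(x,y)=\frac{Q(x,y)}{1-q(x)}\quad(y\neq x),\qquad K(x,x)=0 .
\]
Its stationary law is
\[
\pi(x)=\frac{1-q(x)}{T(\sigma)},\qquad T(\sigma)=\sum_x(1-q(x))\in[2n/3,n],
\]
and its time reversal is $K^*(y,x)=Q(x,y)/(1-q(y))$ for $x\neq y$. By (\ref{gap}), all entries of
$K$ and $K^*$ are at most $1/2$. In the flat case they are at most $\theta$.

The kernel $K$ may be periodic, so we average over the number of steps. Let
$\chi_j=2^{-\ell}\binom\ell j$ for $\ell/4\leq j\leq\ell$, and $\chi_j=0$ otherwise. Then
$\sum_j\chi_j\geq1-e^{-\ell/8}$.

\begin{lemma}\label{mix}
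For every $\sigma$ and all columns $x,y$,
\begin{align}
&\sum_j\chi_jK^j(x,y)=\pi(y)+O(\tau/n), \label{mix1}\\
&K^j(x,y)=O(\ell)\,\pi(y)\qquad(\ell/16\leq j\leq\ell). \label{mix2}
\end{align}
\end{lemma}

\begin{proof}
Let $f$ be a real function on the columns, with unweighted mean $\bar f$. Since
$\pi(x)\leq1/T$,
\[
\langle f,(I-K)f\rangle_\pi=\frac{\langle f,(I-Q)f\rangle}{T}
\geq\frac{\|f-\bar f\|^2}{\Lambda T}\geq\frac{\mathrm{Var}_\pi f}{\Lambda}.
\]
Put $\tilde K=(I+K)/2$. If $f$ has $\pi$-mean zero, then
\[
\|\tilde Kf\|_\pi^2\leq\tfrac12\|f\|_\pi^2+\tfrac12\langle f,Kf\rangle_\pi
\leq\Bigl(1-\frac1{2\Lambda}\Bigr)\|f\|_\pi^2 .
\]
Hence $|\tilde K^j(x,y)-\pi(y)|\leq2e^{-j/(4\Lambda)}$, which is less than $\tau/n$ for
$j\geq\ell/8$. The binomial expansion of $\tilde K^\ell$ gives (\ref{mix1}). The middle term of the
expansion of $\tilde K^{2j}$ gives $K^j\leq(2j+1)\tilde K^{2j}$ entrywise, and so (\ref{mix2}).
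\end{proof}

A \emph{walk from the hole} is a sequence of columns $x_0,\dots,x_k$ in which $x_0$ is the hole and
$x_1$ is real. Its \emph{mass} is
\[
Q(x_0,x_1)\prod_{i=1}^{k-1}K(x_i,x_{i+1}).
\]
For each $k$ the total mass is $c_{x_0}$. The walk \emph{collides} if some $x_i$ with $i\geq1$ is
virtual or repeats an earlier column. A walk that does not collide traces the simple alternating
path $x_0,\sigma(x_1),x_1,\dots,\sigma(x_k),x_k$.

\begin{lemma}\label{coll}
Let $b'$ be a good hole, $\sigma\in\Omega_{b'}$, and $\ell/4+1\leq k\leq\ell+1$.

(a) The colliding $k$-step walks from $b'$ have total mass $O(\ell u\theta)$.

(b) Let $b\neq b'$ be another good hole, at distance greater than $\rho$ from $b'$ in the sparse
case. The colliding $k$-step walks from $b'$ that end at $b$ have total mass $O(\eta/n)$.
\end{lemma}

\begin{proof}
(a) There are $O(\ell)$ choices for the step $i$ of the first collision. Given the past, there are
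$O(u)$ columns at which it can occur. In the flat case each is entered with probability at most
$\theta$, which proves the claim.

In the sparse case, the walk up to the row $\sigma(x_i)$ is a non-backtracking walk in $H$ with
$2i-1\geq3$ edges. Either it is a path from $b'$ to $U$ with no interior vertex in $U$, or it
contains a cycle. Goodness and girth then give $2i-1>\rho$, that is, $i>\rho/2$. Condition on the
walk up to step $i-\rho/2$. By the girth assumption, at most one non-backtracking walk with at most
$\rho$ edges joins two given vertices. A specified continuation of $\rho/2$ steps has probability at
most $2^{-\rho/2}=\theta$. So each of the $O(u)$ columns is the site of the first collision at step
$i$ with probability at most $\theta$.

(b) First consider the chain $K^*$ started at the real column $b$. It traces the alternating walk
$b,\sigma(b),x,\sigma(x),\dots$. We claim that within $\ell$ steps it repeats a column or enters a
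virtual one with probability $O(\ell u\theta)$. The argument of (a) applies. In the sparse case the
first such event needs more than $\rho$ edges, because $b$ is good, $b'$ is far from $b$, and the
girth is large.

Put $h=\lceil\ell/16\rceil$, so that $k\geq3h$. A colliding walk belongs to one of three classes.

(i) It collides in its first $k-h$ steps. By (a), and by (\ref{mix2}) for the last $h$ steps, the
mass is $O(\ell u\theta)\cdot O(\ell/n)$.

(ii) The segment $x_{h+1},\dots,x_k$ contains a virtual or a repeated column. By (\ref{mix2}), the
mass at $x_{h+1}$ is $O(\ell)\pi$. Reversing time from $b$ gives the bound
$O(\ell)\pi(b)\cdot O(\ell u\theta)$.

(iii) All of $x_1,\dots,x_k$ are real, and $x_i=x_j$ for some $1\leq i\leq h$ and $j>k-h$. Fix $i$
and $j$. As $j-i\geq h$, summing over the loop between them costs a factor $O(\ell/n)$. What remains
is a walk of fixed length from $b'$ to $b$ through real columns. Such walks have mass at most
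$\theta$. In the flat case this follows from the last step. In the sparse case the walk is
non-backtracking and has more than $\rho$ edges, so we use its last $\rho/2$ steps as in (a).
Summing over $i,j$ gives $O(\ell^3\theta/n)$.

All three bounds are $O(\ell^2u\theta/n)$.
\end{proof}

\section{Exchange of Holes and the Loop Term}
\label{sec:exch}

Shifting a matching along an alternating path moves its hole from one end of the path to the other.
In the gauge (\ref{gauge}), a single weight on paths yields the kernel $K$ for both matchings. This
is the source of the following identity.

\begin{lemma}\label{exch}
Let $b_1,b_2$ be good holes for $U$. Then $Z(U+b_1)$ and $Z(U+b_2)$ are both zero or both positive.
In the latter case
\begin{equation}
\frac{Z(U+b_1)}{Z(U+b_2)}=\frac{c_{b_2}}{c_{b_1}}
+\sum_W\alpha_W\frac{Z(U\cup W)}{Z(U+b_2)}+O(\tau). \label{id}
\end{equation}
The sum runs over sets $W$ with $|W|\leq2\ell+3$ and $U\cup W$ balanced. The coefficients $\alpha_W$
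are computed from $P$ in $n^{O(\ell)}$ operations, and
\begin{equation}
\sum_W|\alpha_W|\,Z(U\cup W)=O(\eta)\,Z(U+b_2). \label{small}
\end{equation}
The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
In the sparse case, let $\Phi$ be the set of columns at distance greater than $\rho$ from
$U\cup\{b_1,b_2\}$. In the flat case, let it be the set of columns outside $U\cup\{b_1,b_2\}$. All
members of $\Phi$ are good holes, and $|\Phi|\geq n-\sqrt n$.

Fix $b\in\{b_1,b_2\}$. Consider the simple paths
$\gamma=(x_0,a_1,x_1,\dots,a_k,x_k)$ in $K_{n,n}-U$ with $x_0=b$ and $x_k\in\Phi$. Define
\[
S(b)=\sum_\gamma\chi_{k-1}(1-p_{a_kx_k})
\Bigl(\prod_{e\in\gamma}p_e\Bigr)Z(U\cup V(\gamma)).
\]
We evaluate this sum in two ways.

First add the edges $a_ix_i$ to each matching counted by $Z(U\cup V(\gamma))$. This gives the
matchings $\sigma\in\Omega_b$ with $\sigma(x_i)=a_i$ for all $i$. By (\ref{gauge}), the term of
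$\gamma$ becomes
\[
\chi_{k-1}\sum_\sigma\wt(\sigma)\,Q(x_0,x_1)\prod_{i=1}^{k-1}K(x_i,x_{i+1}).
\]
If all walks were allowed, the total would be $(c_b+O(\tau))Z(U+b)$. Therefore
\begin{equation}
S(b)=(c_b+O(\tau))Z(U+b)-B_1(b), \label{first}
\end{equation}
where $B_1(b)$ collects the walks that collide or end outside $\Phi$. Lemma \ref{coll}(a) and
(\ref{mix2}) bound their mass for every $\sigma$, so $0\leq B_1(b)\leq O(\eta)Z(U+b)$.

Next add the edges $a_ix_{i-1}$ instead. This gives the matchings $\sigma\in\Omega_{b'}$, where
$b'=x_k$, with $\sigma(x_{i-1})=a_i$ for all $i$. The term of $\gamma$ now becomes
\[
\chi_{k-1}\sum_\sigma\wt(\sigma)\,\frac{A_{a_kb'}}{1-q(b)}\prod_{i=1}^{k-1}K(x_i,x_{i-1}).
\]
This is a walk from the hole $b'$ to $b$, with the extra factors $1-p_{a_kb'}$ and $1/(1-q(b))$. Put
$\kappa_{b'}=\sum_{a\notin U}A_{ab'}\in[4/9,1]$. By (\ref{mix1}), the sum over all such walks is
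$\kappa_{b'}(1+O(\tau))/T(\sigma)$, since the factor $1-q(b)$ in $\pi(b)$ cancels. Hence
\begin{equation}
S(b)=(1+O(\tau))X-B_2(b), \label{second}
\end{equation}
where $B_2(b)$ collects the colliding walks and
\[
X=\sum_{b'\in\Phi}\kappa_{b'}\sum_{\sigma\in\Omega_{b'}}\frac{\wt(\sigma)}{T(\sigma)} .
\]
Lemma \ref{coll}(b) gives $0\leq B_2(b)\leq O(\eta)X$.

The quantity $X$ is the same for $b_1$ and $b_2$, and we never need to compute it. Comparing
(\ref{first}) with (\ref{second}), we get $c_bZ(U+b)=(1+O(\eta))X$, which proves the first assertion.
Subtracting the equations for the two holes gives
\[
\begin{split}
c_{b_1}Z(U+b_1)={}&(c_{b_2}+O(\tau))Z(U+b_2)\\
&+B_1(b_1)-B_2(b_1)\\
&-B_1(b_2)+B_2(b_2).
\end{split}
\]
Each of the four loop terms is $O(\eta)Z(U+b_2)$.

It remains to write the loop terms as combinations of minors. Fix a walk together with the partners
of its real columns. The virtual pairs are determined by the starting hole, so these data determine
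the factor that multiplies $\wt(\sigma)$. Let $W$ consist of the starting hole, the real columns
visited, and their partners. The sum of $\wt(\sigma)$ over the compatible matchings is
$Z(U\cup W)$ times the product of $A_e$ over the distinct prescribed edges. There are $n^{O(\ell)}$
choices of data. Thus each loop term is an explicit nonnegative combination of the $Z(U\cup W)$,
which gives (\ref{id}) and (\ref{small}). Both types of matrix are preserved by transposition, so
the last assertion follows as well.
\end{proof}

Take $U=\{a\}$. Every $b$ with $p_{ab}>0$ is good, and $c_b=1-p_{ab}$. Combining the lemma with the
row expansion $Z(\emptyset)=\sum_bA_{ab}Z(\{a,b\})$ gives
\begin{equation}
w(a,b):=\frac{Z(\{a,b\})}{Z(\emptyset)}=\frac{1+O(\eta)}{1-p_{ab}}\qquad(p_{ab}>0). \label{lead}
\end{equation}

\section{Hierarchy of Loop Corrections}
\label{sec:hier}

We wish to iterate (\ref{id}). In the sparse case there is an obstacle. The set $U\cup W$ may come
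close to itself, and then the holes next to it are not good. We remedy this by filling in all short
connections. The sets must grow additively in the process, since we shall need about $\Lambda$
levels.

For $R\subseteq V(H)$, let $\partial R$ be the set of vertices outside $R$ with a neighbor in $R$.
An \emph{ear} of $R$ is a path of length between $2$ and $\rho+2$ whose ends lie in $R$ and whose
interior lies outside $R$. The set $R$ is \emph{closed} if it has no ear. It has \emph{rank} at most
$m$ if it can be built from the empty set by adding at most $m$ arbitrary vertices and the interiors
of any number of ears, in any order.

\begin{lemma}\label{closure}
If $C_0$ is large enough, every set of rank at most $\Lambda^5$ has at most $\Lambda^6$ vertices. If
$R$ is closed and $Y\subseteq\partial R$, then every vertex of $\partial R\setminus Y$ meets the
conditions for being good for $R\cup Y$.
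\end{lemma}

\begin{proof}
Put $m=\Lambda^5$, and suppose that at some moment exactly $2m$ ears have been added. The set then
has $N\leq(2\rho+3)m\leq\Lambda^6$ vertices. Each ear raises the number of edges minus the number of
vertices by at least one, and each arbitrary vertex lowers it by at most one. So the set induces at
least $N+m$ edges, and has average degree $\bar d\geq2+2/(2\rho+3)$. By the Moore bound of
\cite{AHL}, a graph of average degree $\bar d\geq2$ and girth greater than $g$ has at least
$(\bar d-1)^{g/2-2}$ vertices. This is $\exp(\Omega(C_0\log\Lambda))$, which exceeds $\Lambda^6$ for
large $C_0$. Hence fewer than $2m$ ears are ever added, and the first claim follows.

Let $R$ be closed. Each vertex of $\partial R$ has exactly one neighbor in $R$. Moreover, no path of
length at most $\rho$ outside $R$ joins two vertices of $\partial R$, since it would extend to an
ear or to a cycle shorter than $g$. These two facts give the second claim.
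\end{proof}

In particular, a set of rank at most $\Lambda^5$ can be enlarged to a closed set with the same bound
on its rank, by adding ears as long as possible. We say that an estimate has \emph{error} $\delta$
if it lies between $e^{-\delta}$ and $e^\delta$ times the true value. Errors add under products and
quotients, and do not increase under nonnegative linear combinations.

\begin{lemma}\label{rec}
If $P$ is of either type and $p_{ab}>0$, then $w(a,b)$ can be computed with error $O(e^{-4\Lambda})$
by $\exp(\Lambda^{O(1)})$ arithmetic operations.
\end{lemma}

\begin{proof}
We treat the sparse case first. A \emph{query} consists of a closed set $R$ and two balanced sets
$U_1,U_2\subseteq R\cup\partial R$ with $Z(U_2)>0$. It asks for $Z(U_1)/Z(U_2)$. The initial query
has $R=\{a\}$, $U_1=\{a,b\}$ and $U_2=\emptyset$. All queries will have rank at most $\Lambda^5$, so
that $|R\cup\partial R|<u$.

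Call a balanced set $R\cup Y$ with $Y\subseteq\partial R$ \emph{standard}. Summing over the edges
that cover $R\setminus U_i$ gives
\begin{equation}
Z(U_i)=\sum_M\wt(M)\,Z(U_i\cup V(M)). \label{cover}
\end{equation}
Here $M$ runs over the matchings of $H-U_i$ that cover $R\setminus U_i$ and have each edge meeting
$R\setminus U_i$. Every set on the right is standard. It therefore suffices to estimate ratios of
$Z$ between standard sets. We use two moves.

\emph{Exchange.} Replace one vertex of $Y$ by another vertex of $\partial R\setminus Y$ on the same
side. By Lemma \ref{closure}, Lemma \ref{exch} applies.

\emph{Insertion.} Add a row $a_1$ and a column $b_1$ from $\partial R\setminus Y$. Fix a row $z$ at
distance greater than $\rho+2$ from $R$. It exists because fewer than $\sqrt n$ vertices are
nearer. Then $R+z$ is closed, and
\[
Z(R\cup Y)=\sum_{b'}A_{zb'}\,Z(R\cup Y+z+b').
\]
In each term, exchange $b'$ for $b_1$, and then $z$ for $a_1$. For the first exchange both holes are
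good by Lemma \ref{closure} applied to $R+z$. For the second, $a_1$ is good by the same lemma and
$z$ is good because of its distance. So the ratio for an insertion is a positive combination of
products of two ratios of the form (\ref{id}).

Any two standard sets are joined by $O(u)$ moves: insert pairs into the smaller one until the sizes
agree, and then exchange. Since $Z(U_2)>0$, Lemma \ref{exch} also shows that all standard sets have
positive $Z$.

At \emph{depth} $0$ we answer a query by replacing every ratio (\ref{id}) with its leading term. By
(\ref{small}) and (\ref{eta}), the error is $\delta_0=O(u\eta)\leq1$. If the sum (\ref{cover}) for
$U_1$ is empty, the answer is exactly zero.

At depth $j+1$ we use the whole of (\ref{id}), apart from the term $O(\tau)$, and obtain each ratio
$Z(U\cup W)/Z(U+b_2)$ from a query of depth $j$. Its closed set $R'$ is formed by adding ears to
$R\cup\{z\}\cup W$. Both sets of the new query lie in $R'\cup\partial R'$, and the rank grows by at
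most $2\ell+4$. The leading term of (\ref{id}) lies in $[2/3,3/2]$. So if $\delta_j\leq1$, then
(\ref{small}) shows that each exchange has error $O(\eta\delta_j+\tau)$. Consequently
\[
\delta_{j+1}=O(u\eta\,\delta_j+u\tau)\leq\delta_j/e+O(u\tau).
\]
We run the initial query at depth $4\Lambda$, which gives error $O(e^{-4\Lambda})$. The ranks never
exceed $1+4\Lambda(2\ell+4)\leq\Lambda^5$, as required. Each query makes $\exp(\Lambda^{O(1)})$
operations and recursive calls, so the total has the same form.

In the flat case no closure is needed. A query is any pair of balanced sets, and all minors that
occur are positive. Every hole is good, so every exchange is allowed. The insertion of $a_1,b_1$ into
$U$ follows from
\[
Z(U)=\sum_{b'\notin U}A_{a_1b'}\,Z(U+a_1+b')
\]
and the exchanges of $b'$ for $b_1$. The sets grow by at most $2\ell+3$ vertices per level and stay
smaller than $u$. The error recursion and the running time are unchanged.
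\end{proof}

The computation unfolds into rational formulas of size $\exp(\Lambda^{O(1)})$ in the entries of $P$.
Exact arithmetic therefore costs $\exp(\Lambda^{O(1)})$ times a polynomial in the input length.

\section{Interpolation to the Constant Matrix}
\label{sec:int}

The usual way to pass from ratios to the permanent is to delete vertices one by one, but this
destroys expansion. Moving straight from $P$ to $J/n$ is no better, because it destroys the girth
while the entries are still large. We go through an intermediate matrix, the average of many
relabeled copies of $P$. A relabeling permutes the rows among themselves and the columns among
themselves.

\begin{lemma}\label{pack}
Let $F$ and $G$ be subgraphs of $K_{n,n}$ of girth greater than $g$, whose maximum degrees sum to at
most $\Lambda^{21}$. In time polynomial in $n$ one can relabel $G$ so that the multigraph $F\cup G$
has girth greater than $g$.
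\end{lemma}

\begin{proof}
Suppose that the shortest cycle of the union has length $\lambda\leq g$, where a double edge counts
as a cycle of length two. This cycle changes from an edge of $F$ to an edge of $G$ at some vertex
$x$. Choose a vertex $y$ on the same side at distance greater than $g$ from $x$ in the union. It
exists because $\Lambda^{21(g+1)}<n$. Interchange the labels $x$ and $y$ in $G$.

To see the effect, split $x$ into $x_F,x_G$ and $y$ into $y_F,y_G$, according to the incident edges.
The new union glues $x_F$ to $y_G$ and $y_F$ to $x_G$. Consider a cycle of length at most $\lambda$
in the new union.

If it changes between $F$ and $G$ at $x$ or at $y$, it falls into one or two paths of the split
graph. No such path can join a copy of $x$ to a copy of $y$. Hence there are two paths, one from
$x_F$ to $x_G$ and one from $y_F$ to $y_G$. Each is a closed trail in the old union, so their total
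length is at least $2\lambda$, a contradiction.

Otherwise the cycle lies in the split graph. It is then an old cycle of length $\lambda$ that does
not change between $F$ and $G$ at $x$.

Thus no shorter cycle appears, and the number of cycles of length $\lambda$ drops. For each
$\lambda$ this can happen at most $2n\Lambda^{21g}\leq n^2$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{pack} repeatedly to find $\Lambda^{20}$ relabeled copies of $P$, the first being
$P$ itself, whose supports together form a multigraph of girth greater than $g$. In particular the
supports are disjoint. Let $P'$ be the average of the copies. Its entries are at most
$\Lambda^{-20}$.

We follow the segment from $P$ to $P'$ and then the segment from $P'$ to $J/n$. Condition
(\ref{gap}) is convex and invariant under relabeling, so it holds throughout. The interior points of
the first segment are of sparse type, and those of the second are of flat type. At the end point,
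\[
\per A(J/n)=n!\,\bigl((n-1)/n^2\bigr)^n .
\]

Parametrize either segment affinely as $P_s$, $0\leq s\leq1$, and put $f(s)=\log\per A(P_s)$. This
function is continuous on $[0,1]$, and in the interior
\begin{equation}
f'(s)=\sum_{a,b}(1-2p_{ab})\,\dot p_{ab}\,w(a,b). \label{der}
\end{equation}
Only entries with $p_{ab}>0$ contribute. We have $\sum|\dot p_{ab}|\leq2n$, and (\ref{lead}) gives
$w(a,b)\leq2$. Thus $|f'|\leq4n$.

Let $s_0=2^{-5\Lambda}$. The intervals $[0,s_0]$ and $[1-s_0,1]$ change $f$ by $O(e^{-2\Lambda})$.
Between them $|\dot p_{ab}|\leq p_{ab}/s_0$, so each nonzero entry of $A$ has logarithmic derivative
at most $2/s_0$ in absolute value. Then each $w(a,b)$ has logarithmic derivative at most $4n/s_0$ in
absolute value, and $|f''|=O(n^2/s_0)$.

A Riemann sum of mesh $2^{-13\Lambda}$ therefore gives the integral of $f'$ over $[s_0,1-s_0]$ to
within $O(e^{-3\Lambda})$. Evaluating (\ref{der}) at its nodes by Lemma \ref{rec} adds an error
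$O(ne^{-4\Lambda})$. Adding the two segments, we obtain $\log\per A(P)$ to within
$O(e^{-2\Lambda})$. Exponentiating with the same precision completes the computation within the
stated time.
\end{proof}

\section{Relation to the Bethe Approximation and to Earlier Algorithms}
\label{sec:rel}

If only the leading term (\ref{lead}) is kept, then (\ref{der}) can be integrated in closed form.
Since $\sum\dot p_{ab}=0$, it becomes the derivative of $\sum\log(1-p_{ab})$, and we find
\[
\log\per A(P)=\sum_{a,b}\log(1-p_{ab})+O(n\Lambda^{-8}).
\]
The main term is Schrijver's lower bound \cite{Sch}, which is the Bethe approximation of
$\per A(P)$ \cite{Gur,Von}. The higher levels of the hierarchy reduce the remainder to
$O(e^{-2\Lambda})$.

Choosing a gauge in which the Bethe term is corrected only by loops is the principle of the loop
calculus of Chertkov and Chernyak \cite{CC06,CC07}. Its form for permanents, based on
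(\ref{gauge}), was worked out by Watanabe and Chertkov \cite{WC}. We use their gauge but not their
series. Our loop terms are probabilities of collisions, so they can be bounded separately for each
matching. Moving a hole along alternating edges goes back to Broder \cite{Bro} and to Jerrum and
Sinclair \cite{JS}. Contracting recursions for ratios of counts were used in asymptotic enumeration
by Liebenau and Wormald \cite{LW}. The interchange in Lemma \ref{pack} adapts the packing argument
of Sauer and Spencer \cite{SS}.

Jerrum, Sinclair and Vigoda \cite{JSV} approximate every nonnegative permanent in randomized
polynomial time. Among deterministic methods, the Bethe approximation is accurate to a factor
$2^{n/2}$ \cite{AR}. Dong and Jain \cite{DJ} improve this to $2^{2n/g}$ when the support has girth
at least $g$. For regular bipartite graphs of growing girth it was already known to be accurate to
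$e^{o(n)}$ \cite{ACFK}. The closest algorithmic work is that of Gamarnik and Katz \cite{GK}, who
reach a factor $(1+\varepsilon)^n$ in polynomial time on expanders of constant degree. Kudria, Luo
and Majid \cite{KLM} recently reached $e^{o(n)}$ in polynomial time for all nonnegative matrices.
Barvinok's quasi-polynomial algorithm \cite{Bar} has small relative error, but concerns dense
matrices whose entries are within a constant factor of each other. We know of no earlier
deterministic algorithm that gives even a constant factor in time $\exp(n^{o(1)})$ on the graphs of
Theorem \ref{reg}.

\section{Discussion and Conclusions}
\label{sec:con}

We have shown that the permanent of a sparse expander of girth at least a constant times
$(\log\log n)^2$ can be approximated deterministically, to inverse-polynomial relative error, in
quasi-polynomial time. The two hypotheses have separate roles. Expansion makes the alternating walk
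forget its starting hole, so that minors can be compared without any decay of correlations between
holes. Girth makes loops rare, so that the comparison can be refined level by level.

The result is not a fully polynomial approximation scheme, and it says nothing about arbitrary
matrices. Three questions seem closest to the present method. (1) Can the running time be made
polynomial when the girth is logarithmic? We enumerate all walks of polylogarithmic length, and most
of them would have to be summed implicitly. (2) Does girth $C\log\log n$ suffice? The second factor
of $\log\log n$ enters only through Lemma \ref{closure}. (3) Can a sparse family of short cycles be
allowed, as in a typical random regular graph? Such cycles would have to be treated exactly, as part
of the closed sets.

The exchange identity needs little beyond a doubly stochastic walk for each configuration. It would
be interesting to find similar identities for orientations and for subgraphs with prescribed
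degrees.

\begin{thebibliography}{99}
\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, ``Ramanujan graphs,'' \emph{Combinatorica} 8, 1988.
\bibitem{AHL} N. Alon, S. Hoory and N. Linial, ``The Moore bound for irregular graphs,'' \emph{Graphs Combin.} 18, 2002.
\bibitem{Sch} A. Schrijver, ``Counting 1-factors in regular bipartite graphs,'' \emph{J. Combin. Theory Ser. B} 72, 1998.
\bibitem{Gur} L. Gurvits, ``Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation,'' arXiv:1106.2844, 2011.
\bibitem{Von} P. O. Vontobel, ``The Bethe permanent of a nonnegative matrix,'' \emph{IEEE Trans. Inform. Theory} 59, 2013.
\bibitem{CC06} M. Chertkov and V. Y. Chernyak, ``Loop series for discrete statistical models on graphs,'' \emph{J. Stat. Mech.}, P06009, 2006.
\bibitem{CC07} V. Y. Chernyak and M. Chertkov, ``Loop calculus and belief propagation for $q$-ary alphabet: loop tower,'' \emph{Proc. IEEE ISIT}, 2007.
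\bibitem{WC} Y. Watanabe and M. Chertkov, ``Belief propagation and loop calculus for the permanent of a non-negative matrix,'' \emph{J. Phys. A} 43, 2010.
\bibitem{Bro} A. Z. Broder, ``How hard is it to marry at random? (On the approximation of the permanent),'' \emph{Proc. STOC}, 1986.
\bibitem{JS} M. Jerrum and A. Sinclair, ``Approximating the permanent,'' \emph{SIAM J. Comput.} 18, 1989.
\bibitem{LW} A. Liebenau and N. Wormald, ``Asymptotic enumeration of digraphs and bipartite graphs by degree sequence,'' \emph{Random Structures Algorithms} 62, 2023.
\bibitem{SS} N. Sauer and J. Spencer, ``Edge disjoint placement of graphs,'' \emph{J. Combin. Theory Ser. B} 25, 1978.
\bibitem{JSV} M. Jerrum, A. Sinclair and E. Vigoda, ``A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries,'' \emph{J. ACM} 51, 2004.
\bibitem{AR} N. Anari and A. Rezaei, ``A tight analysis of Bethe approximation for permanent,'' \emph{Proc. FOCS}, 2019.
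\bibitem{DJ} D. Dong and V. Jain, ``Optimal girth-dependent bounds for the Bethe approximation of the permanent,'' arXiv:2609.02017, 2026.
\bibitem{ACFK} M. Ab\'ert, P. Csikv\'ari, P. E. Frenkel and G. Kun, ``Matchings in Benjamini--Schramm convergent graph sequences,'' \emph{Trans. Amer. Math. Soc.} 368, 2016.
\bibitem{GK} D. Gamarnik and D. Katz, ``A deterministic approximation algorithm for computing the permanent of a 0,1 matrix,'' \emph{J. Comput. System Sci.} 76, 2010.
\bibitem{KLM} S. Kudria, J. Luo and M. Majid, ``Subexponential approximation of the permanent in deterministic polynomial time,'' arXiv:2609.10516, 2026.
\bibitem{Bar} A. Barvinok, ``Approximating permanents and hafnians,'' \emph{Discrete Analysis}, 2017:2.
\end{thebibliography}

\end{document}
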